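\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={15cm,23cm}]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Ord}{{\mathrm O}}
\newcommand{\Op}{{\mathrm{Op}}}
\newcommand{\HS}{{\mathrm{HS}}}
\newcommand{\curlyA}{{\mathcal A}}
\newcommand{\curlyC}{{\mathcal C}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of quantum ergodicity for quantum graphs\\
without back-scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
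We give a short proof of the estimate of Brammall and Winn for the quantum
variance of $d$-regular graphs with equi-transmitting scattering matrices.
An elementary identity for variances lets us discard all interfering paths,
and the classical random walk is controlled by writing its transition matrix
as a convex combination of two contractions. The resulting estimate is
stronger than the original: the contribution of short cycles grows linearly
with the averaging time instead of exponentially, and the inverse spectral
gap appears to the first power instead of the second.
\end{abstract}

\section{Introduction}

Since the work of Kottos and Smilansky \cite{KS}, quantum graphs have served
as a testing ground for quantum chaos. One of the basic questions is that of
quantum ergodicity: do most eigenstates of a large graph spread evenly over
its bonds? The answer is negative for star graphs \cite{BKW} and positive
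for graphs built from ergodic interval maps \cite{BKS}. Brammall and Winn
\cite{BW} gave a positive answer for regular expanders with few short
cycles, when the vertices carry the equi-transmitting matrices of Harrison,
Smilansky and Winn \cite{HSW}.

There are parallel results for the discrete Laplacian on regular graphs
\cite{ALM}, for which Anantharaman found several shorter proofs \cite{An1},
and for Schreier graphs \cite{BLS}. Expanding quantum graphs with Kirchhoff
or $\delta$-type vertex conditions are treated in \cite{ISW,AISW}. These
works concern other operators, and we do not know of a second proof of the
estimate in \cite{BW}.

The argument of \cite{BW} bounds the quantum variance by a sum of quantum
correlations weighted with a Fej\'er kernel. Each correlation is compared
with its classical counterpart by counting the bonds in a neighbourhood of
the short cycles. The decay of classical correlations, which takes up the
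largest part of the proof, is obtained from singular vectors, a reduction to
a $2n\times 2n$ matrix, the solution of a three-term recurrence, and an
iteration that extends the result to general observables.

In the present article we replace all of this by two observations. The first
is that the squared norm of a time average equals a known quantity
\emph{minus} a sum of squares. Terms may be deleted from that sum at will,
and we delete all those in which different paths interfere. The second is
that the non-back-tracking random walk is a convex combination of the simple
random walk and a unitary matrix, which gives its mixing in a few lines.

Some ingredients are borrowed. Expanding a time-averaged observable over
paths in order to bound the quantum variance is the method of Berkolaiko,
Keating and Smilansky \cite{BKS}. That only short cycles can cause
interference when back-scattering is absent is the key idea of \cite{BW}.
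That two steps of the non-back-tracking walk form a strict contraction was
proved by Anantharaman \cite{An2}, for graphs that need not be regular, by a
longer argument and with a weaker constant. Splitting a stochastic matrix
into an averaging operator and a contraction is a device of Rozenman and
Vadhan \cite{RV}. Our proof does not rely on any result from these papers.

\section{Notation and statement of results}

\subsection{Quantum graphs}

We consider a simple $d$-regular graph with $n$ vertices and $B$ bonds, each
bond having a positive length. A directed bond $b$ has an origin $o(b)$, a
terminus $\tau(b)$, a reversal $\bar b$ and a length $L_b=L_{\bar b}$. We
regard vectors in $\C^{2B}$ as functions on directed bonds, with the standard
inner product, linear in the second argument.

Each vertex $v$ carries a unitary $d\times d$ matrix $\sigma_v$. It is called
\emph{equi-transmitting} if its diagonal vanishes and its other entries all
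have modulus $(d-1)^{-1/2}$. The bond-scattering matrix $S$ has $S_{bc}=0$
unless $\tau(b)=o(c)$. The entries with $\tau(b)=o(c)=v$ are those of
$\sigma_v$, whose diagonal corresponds to $c=\bar b$. The quantum evolution
operator at wave-number $k$ is the unitary matrix $U=U(k)$ with entries
$U_{bc}={\mathrm e}^{{\mathrm i}kL_b}S_{bc}$. When all $\sigma_v$ are
equi-transmitting,
\begin{equation}\label{eq:M}
 M_{bc}:=|U_{bc}|^2=
 \begin{cases}
  (d-1)^{-1}, & \text{if $\tau(b)=o(c)$ and $c\neq\bar b$,}\\
  0, & \text{otherwise.}
 \end{cases}
\end{equation}
We shall use nothing about $U$ except unitarity and \eqref{eq:M}.

\subsection{Notions of graph theory}

Let $C$ be the connectivity (adjacency) matrix of the graph, with eigenvalues
$d=\mu_1\geq\mu_2\geq\cdots\geq\mu_n$. For a connected, non-bipartite graph
the \emph{non-trivial} eigenvalues, those different from $\pm d$, are
$\mu_2,\ldots,\mu_n$. Their eigenvectors span the functions on vertices with
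mean zero.

We write $\curlyC_{B,t}$ for the set of undirected bonds lying on a cycle of
length at most $t$, where length means the number of bonds. Our cycles have
no repeated vertices. Admitting all closed walks without back-tracking would
only enlarge $\curlyC_{B,t}$, so the theorem below holds with that convention
too.

\subsection{Quantum ergodicity for quantum graphs}

An observable is a function $f\in\C^{2B}$. Its quantisation $\Op(f)$ is the
diagonal matrix with entries $f(b)$, and its mean is
$\langle f\rangle=\frac1{2B}\sum_b f(b)$. Given an orthonormal basis
$\phi_1,\ldots,\phi_{2B}$ of eigenvectors of $U(k)$, we put
\begin{equation}\label{eq:Vk}
 V_k(f,B):=\frac1{2B}\sum_{j=1}^{2B}
 \bigl|\langle\phi_j,\Op(f)\phi_j\rangle-\langle f\rangle\bigr|^2 .
\end{equation}
The \emph{quantum variance} of \cite{BW} is
$V(f,B):=\lim_{K\to\infty}\frac1K\int_0^K V_k(f,B)\,{\mathrm d}k$. A family
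of graphs is quantum ergodic if $V(f,B)\to0$ as $B\to\infty$ for uniformly
bounded observables.

\begin{theorem}\label{thm:main}
Let $d>3$, and let a connected, non-bipartite, simple $d$-regular graph with
$B$ bonds be quantised with equi-transmitting matrices. Assume that
$|\mu_i|\leq d-\beta$ for $i\geq2$, where $\beta>0$, and that
$|f(b)|\leq\kappa$ for all $b$. Then for every $T>0$, every $k$ and every
orthonormal eigenbasis of $U(k)$,
\begin{equation}\label{eq:main}
 V_k(f,B)\leq\frac{9d\,\kappa^2}{T\beta}
 +\frac{\kappa^2\,T\,|\curlyC_{B,2T}|}{B}.
\end{equation}
In particular, with implied constants depending only on $d$,
\begin{equation}\label{eq:BW}
 V(f,B)=\Ord\!\left(\frac{\kappa^2}{T\beta^2}\right)
 +\Ord\!\left(\frac{\kappa^2(d-1)^T|\curlyC_{B,2T}|}{BT^2}\right).
\end{equation}
\end{theorem}

Estimate \eqref{eq:BW} is the main theorem of \cite{BW}, where the constants
also depend on $d$. As there, no condition is placed on the bond lengths.

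In section \ref{sec:semi} we bound $V_k$ in terms of a random walk, and in
section \ref{sec:dyn} we estimate the time averages of that walk. The two
bounds are added in section \ref{sec:proof}.

\section{Semi-classical argument}\label{sec:semi}

Fix $k$, and let $N=\lceil T\rceil$ and $g=f-\langle f\rangle$. A \emph{path}
is a sequence $\gamma=(b_1,\ldots,b_N)$ of directed bonds whose amplitude
\[
 a(\gamma):=U_{b_1b_2}U_{b_2b_3}\cdots U_{b_{N-1}b_N}
\]
is non-zero (if $N=1$ the amplitude is $1$). We give $\gamma$ the probability
$\Prob(\gamma)=|a(\gamma)|^2/2B$. This is the law of the Markov chain with
transition matrix $M$ and uniformly distributed $b_1$. Since $U$ is unitary,
$M$ is doubly stochastic, and so every $b_s$ is uniformly distributed. The
time average of $g$ along a path is
\[
 g_N(\gamma):=\frac1N\sum_{s=1}^N g(b_s).
\]
We call a path \emph{ambiguous} if some other path has the same first bond
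and the same last bond, and denote the set of ambiguous paths by $\curlyA$.

\begin{proposition}\label{prop:semi}
If $|f(b)|\leq\kappa$ for all $b$, then
\begin{equation}\label{eq:semi}
 V_k(f,B)\leq\E|g_N|^2+\kappa^2\,\Prob(\curlyA).
\end{equation}
\end{proposition}

\begin{proof}
Vectors $x_1,\ldots,x_N$ with mean $x$ in an inner product space satisfy
\begin{equation}\label{eq:var}
 \|x\|^2=\frac1N\sum_{s=1}^N\|x_s\|^2-\frac1N\sum_{s=1}^N\|x_s-x\|^2 .
\end{equation}
We use this identity once for numbers and once for matrices.

Let $v(\gamma)=\frac1N\sum_s|g(b_s)-g_N(\gamma)|^2$. This is also the
variance of the numbers $f(b_1),\ldots,f(b_N)$, so $v\leq\kappa^2$. Applying
\eqref{eq:var} to the numbers $g(b_s)$ and taking expectations gives
\begin{equation}\label{eq:classical}
 \E|g_N|^2=\frac{\|g\|^2}{2B}-\E v.
\end{equation}

Now let $X_s=U^{s-1}\Op(g)U^{N-s}$ and $X=\frac1N\sum_{s=1}^N X_s$. Each
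$X_s$ has Hilbert--Schmidt norm $\|g\|$. If $U\phi_j=\lambda_j\phi_j$, then
$\langle\phi_j,X\phi_j\rangle=\lambda_j^{N-1}\langle\phi_j,\Op(g)\phi_j\rangle$
with $|\lambda_j|=1$. Hence, by \eqref{eq:var},
\begin{equation}\label{eq:quantum}
 V_k(f,B)\leq\frac{\|X\|_\HS^2}{2B}
 =\frac{\|g\|^2}{2B}-\frac1{2BN}\sum_{s=1}^N\sum_{b,c}|(X_s-X)_{bc}|^2 .
\end{equation}
Multiplying out the matrices, we have
\[
 (X_s-X)_{bc}=\sum_{\gamma:\ b_1=b,\ b_N=c}
 a(\gamma)\bigl(g(b_s)-g_N(\gamma)\bigr).
\]
In \eqref{eq:quantum} we keep only the pairs $(b,c)$ joined by exactly one
path. These pairs correspond bijectively to the paths $\gamma\notin\curlyA$,
and each contributes $-\Prob(\gamma)v(\gamma)$. Therefore
\[
 V_k(f,B)\leq\frac{\|g\|^2}{2B}-\E v+\E(v\one_\curlyA),
\]
and \eqref{eq:semi} follows from \eqref{eq:classical} and $v\leq\kappa^2$.
\end{proof}

So far $U$ could have been any unitary matrix. The absence of back-scattering
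enters in the next lemma.

\begin{lemma}\label{lem:cycles}
We have $\Prob(\curlyA)\leq T|\curlyC_{B,2T}|/B$.
\end{lemma}

\begin{proof}
If $N\leq2$ then $\curlyA$ is empty, so suppose that $\ell:=N-2\geq1$, and
note that $\ell<T$. Let $\gamma\neq\gamma'$ be paths with the same first and
last bonds. Removing those two bonds leaves distinct walks $w$ and $w'$ of
length $\ell$, without back-tracking, with the same initial vertex and the
same final vertex. We claim that $w$ uses a bond of $\curlyC_{B,2T}$.

If $w$ visits a vertex twice, then a shortest closed stretch of $w$ is a
cycle of length at most $\ell$. Otherwise $w$ is self-avoiding, and it is the
only walk of length $\ell$ from its initial vertex that uses all $\ell$ of
its undirected bonds. So $w'$ avoids some bond $e$ of $w$. The rest of $w$,
together with $w'$, joins the ends of $e$ in $2\ell-1$ steps without using
$e$. Thus $e$ lies on a cycle of length at most $2\ell$, proving the claim.

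Each of the $\ell$ bonds $b_2,\ldots,b_{N-1}$ is uniformly distributed, so
belongs to $\curlyC_{B,2T}$ with probability $|\curlyC_{B,2T}|/B$. The union
bound completes the proof.
\end{proof}

\section{Dynamical argument}\label{sec:dyn}

Define operators $J$ and $P$ on $\C^{2B}$ by
\[
 (Jy)(b)=y(\bar b),\qquad (Py)(b)=\frac1d\sum_{c:\ o(c)=o(b)}y(c).
\]
Then $J$ is a self-adjoint unitary and $P$ is an orthogonal projection. Both
fix the constant functions, so they preserve the space $H$ of functions with
mean zero. We write $\|\cdot\|_H$ for the operator norm on $H$. Equation
\eqref{eq:M} says that $M=J(dP-I)/(d-1)$, or equivalently
\begin{equation}\label{eq:split}
 M=\theta\,JP+(1-\theta)\,J(2P-I),\qquad
 \theta:=\frac{d-2}{d-1}\geq\frac23 .
\end{equation}
Here $JP$ is the simple random walk on directed bonds, and $J(2P-I)$ is
unitary.

\begin{proposition}\label{prop:dyn}
Under the hypotheses of theorem \ref{thm:main},
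\begin{equation}\label{eq:dyn}
 \E|g_N|^2\leq\frac{9d}{N\beta}\,\frac{\|g\|^2}{2B}.
\end{equation}
\end{proposition}

\begin{proof}
If $y\in H$ then $Py=h\circ o$ for a function $h$ on the vertices with mean
zero, and $PJPy=d^{-1}(Ch)\circ o$. Composition with $o$ multiplies all norms
by $\sqrt d$, so $\|PJP\|_H\leq1-\beta/d$.

Squaring \eqref{eq:split} expresses $M^2$ as a convex combination of four
contractions, among which $JPJP$ has weight $\theta^2$. Hence
\[
 \|M^2\|_H\leq\theta^2\Bigl(1-\frac\beta d\Bigr)+1-\theta^2
 \leq1-\frac{4\beta}{9d}.
\]
Since also $\|M\|_H\leq1$, summing over even and odd $t$ separately gives
$\sum_{t\geq0}\|M^t\|_H\leq9d/(2\beta)$. Finally, $g\in H$ and the chain is
stationary, so
\begin{equation}\label{eq:corr}
 \E|g_N|^2=\frac1{2BN^2}\sum_{r,s=1}^N\Re\langle g,M^{|s-r|}g\rangle
 \leq\frac2N\,\frac{\|g\|^2}{2B}\sum_{t\geq0}\|M^t\|_H,
\end{equation}
which gives \eqref{eq:dyn}.
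\end{proof}

\section{Quantum ergodicity for equi-transmitting expanders}
\label{sec:proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
We insert lemma \ref{lem:cycles} and proposition \ref{prop:dyn} into
\eqref{eq:semi}. Since $N\geq T$ and $\|g\|^2\leq\|f\|^2\leq2B\kappa^2$, we
obtain \eqref{eq:main}. Its right-hand side does not depend on $k$, so it
also bounds $V(f,B)$. Then \eqref{eq:BW} follows because $\beta\leq d$ and
$T^3\leq2\cdot3^T\leq2(d-1)^T$ for all $T>0$.
\end{proof}

\begin{remark}
Bipartite graphs, which are excluded in \cite{BW}, can be included with a few
more lines. Assume only that $\mu_2\leq d-\beta$. For $y\in H$ put $u=Py$ and
$\rho=1-\beta/(2d)$. Then $\langle u,Ju\rangle\leq(1-\beta/d)\|u\|^2$, so
$\|u+Ju\|^2\leq4\rho\|u\|^2$, and
\[
 \Re\langle y,JPy\rangle=\Re\langle y,u+Ju\rangle-\|u\|^2
 \leq2\sqrt\rho\,\|y\|\|u\|-\|u\|^2\leq\rho\|y\|^2 .
\]
By \eqref{eq:split}, $\Re\langle y,(I-M)y\rangle\geq\beta\|y\|^2/(3d)$ on
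$H$. We may therefore write $g=(I-M)y$ with $\|y\|\leq3d\|g\|/\beta$. The
correlations now telescope, a standard step for Markov chains (compare
\cite{Ch}): the double sum in \eqref{eq:corr} is at most
\[
 2\sum_{r\leq s}\Re\langle g,M^{s-r}g\rangle
 =2\sum_{t=1}^N\Re\langle g,(I-M^t)y\rangle\leq4N\|g\|\|y\|.
\]
So \eqref{eq:main} holds under this weaker assumption, with $12$ in place of
$9$.
\end{remark}

\section{Examples}

We conclude with the two families considered in \cite{BW}. In both, $d$ is a
fixed degree for which equi-transmitting matrices exist.

\subsection{Random regular graphs}

Choose a simple $d$-regular graph on $n$ vertices uniformly at random, and
fix $0<\beta<d-2\sqrt{d-1}$. By Friedman's theorem \cite{Fr}, the probability
that $|\mu_i|\leq d-\beta$ for all $i\geq2$ tends to $1$ as $n\to\infty$. The
number of cycles of any fixed length has a limiting Poisson distribution
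\cite{Bo}, so $|\curlyC_{B,2T}|/B\to0$ in probability for fixed $T$. Letting
$B\to\infty$ and then $T\to\infty$ in \eqref{eq:main} shows that
$V(f,B)\to0$ in probability, uniformly in the bond lengths, the
equi-transmitting matrices and the observables bounded by $\kappa$.

\subsection{Ramanujan graphs with large girth}

If the shortest cycle has length $R$, then the choice $T=(R-1)/2$ makes
$\curlyC_{B,2T}$ empty, and
\[
 V_k(f,B)\leq\frac{18d\,\kappa^2}{(R-1)\beta}.
\]
When $d-1$ is a prime power, Morgenstern \cite{Mo} constructed infinite
families of non-bipartite graphs with $\beta=d-2\sqrt{d-1}$ and $R$ at least
a constant multiple of $\log n$. For these we recover the rate
$\Ord(\kappa^2/\log B)$ of \cite{BW}, at each individual value of $k$.

\end{document}
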